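\documentclass{article}

\usepackage{hyperref}
\usepackage{amsthm,amssymb}
\usepackage[leqno]{amsmath}
\usepackage{mathtools}

\DeclareMathOperator\rank{rank}
\DeclareMathOperator\opt{opt}
\newcommand{\dist}[1]{\operatorname{dist}^{\mathrm{nh}}_{#1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}

\newcommand{\problem}[3]{%
  \begin{center}\fbox{\begin{minipage}{0.95\linewidth}
  \textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Goal:} #3
  \end{minipage}}\end{center}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cl}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{An elementary proof that the rank of graph divisors is hard to approximate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The rank of a divisor is the quantity governed by the Riemann--Roch theorem for graphs. B\'erczi, Hoang, and T\'othm\'er\'esz proved that it cannot be approximated within $O(2^{\log^{1-\varepsilon}n})$ unless $P=NP$, nor within $O(n^{1/4-\varepsilon})$ under the Planted Dense Subgraph Conjecture. Their proof passes through recurrent chip configurations and rests on two inapproximability theorems for target set selection.

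We give a short proof that needs none of these ingredients. It starts from Subset Sum and uses only counting and residues modulo primes; in particular, it does not depend on the PCP theorem. It also gives more: approximation within $O(n^{1/4-\varepsilon})$ is NP-hard for every $\varepsilon>0$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In the divisor theory of Baker and Norine~\cite{BN}, a finite graph takes the place of a Riemann surface, and a distribution of chips on its vertices takes the place of a divisor. The dimension of a linear system becomes the \emph{rank}, which tells how many chips an adversary may take away while all debts can still be cleared by firing vertices. Since the definition is purely combinatorial, one would like to know how well the rank can be computed.

\paragraph{Previous work}

Efficient algorithms exist when the number of vertices is fixed~\cite{Manjunath}, and for comparing the rank with a fixed constant~\cite{BS}. Kiss and T\'othm\'er\'esz~\cite{KT} showed that the general problem is NP-hard. They worked with an equivalent question, {\sc Dist-Nonhalt}, which asks how many chips must be added to a configuration to make the chip-firing game infinite.

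B\'erczi, Hoang, and T\'othm\'er\'esz~\cite{BHT} then ruled out approximation within $O(2^{\log^{1-\varepsilon}n})$ unless $P=NP$, and within $O(n^{1/4-\varepsilon})$ under the Planted Dense Subgraph Conjecture. Theirs is the closest work to ours, and the only earlier proof of these bounds known to us. It reduces Minimum Target Set Selection to computing the distance from a recurrent configuration, and that problem to {\sc Dist-Nonhalt}. The gaps are imported from Feige and Kogan~\cite{FK}, whose bound ultimately comes from probabilistically checkable proofs, and from Charikar, Naamad, and Wirth~\cite{CNW}.

Our intermediate problem is Minimum Monotone Satisfying Assignment, studied by Alekhnovich, Buss, Moran, and Pitassi~\cite{ABMP}. For this problem, Dinur and Safra~\cite{DS} proved NP-hardness within $2^{\log^{1-o(1)}n}$, and a polynomial factor was obtained in~\cite{CNW} under the above conjecture. Umans~\cite{Umans} proved NP-hardness within $n^{1/5-\varepsilon}$ for a variant in which the circuit computes a monotone function but may contain negations. See~\cite{GLRZ} for a recent overview. None of these results is used in our proof.

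\paragraph{Our results}

We simplify the proof of the theorem of~\cite{BHT} in two respects. First, a single construction, with two vertices per node and one extra vertex, turns a monotone circuit into a chip-firing instance with the same optimum. Its analysis needs only the definition of the game. For a reader who accepts the two hardness results quoted in~\cite{BHT}, this is already the whole proof (Remark~\ref{rem:shortcut}). Second, those two results can be replaced by a short reduction from {\sc Subset Sum}. The outcome is that approximation within $O(n^{1/4-\varepsilon})$ is NP-hard, which contains both bounds of~\cite{BHT}. The only outside facts behind this statement about {\sc Dist-Nonhalt} are the NP-hardness of {\sc Subset Sum} and Chebyshev's estimate for primes.

Several ideas are borrowed. From~\cite{BHT} we take the use of bundles of parallel edges to direct the flow of chips, and the extra vertex that prevents repeated firings. Creating a gap by a conjunction over a family of hash functions, one of which is injective on the relevant set, is the idea of Marx~\cite{Marx} in the parameterized setting. Hashing modulo primes is the fingerprinting of Karp and Rabin~\cite{KR}. Enlarging a gap by composing a circuit with itself is the standard self-improvement argument; see~\cite{ABMP}.

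\medskip

Section~\ref{sec:prelim} fixes the terminology, and Section~\ref{sec:main} contains the proof.

\section{Preliminaries}
\label{sec:prelim}

\paragraph{Basic notation}

Graphs are connected and loopless, and may have parallel edges. We write $d_G(v)$ for the degree of $v$, and $n$ for the number of vertices. An algorithm \emph{approximates} a nonnegative quantity $\mu$ within a factor $\rho$ if it runs in polynomial time and returns a number between $\mu$ and $\rho\mu$.

\paragraph{Chip-firing}

A \emph{divisor} on $G=(V,E)$ is a function $f:V\to\ZZ$, read as a number of chips on each vertex. Its \emph{degree} is $\deg(f)\coloneqq\sum_v f(v)$, and it is \emph{effective} if $f\geq 0$. \emph{Firing} $v$ moves one chip from $v$ along each incident edge. A divisor is \emph{winnable} if some sequence of firings makes it effective, and $\rank_G(f)+1$ is the least degree of an effective $g$ for which $f-g$ is not winnable.

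A vertex $v$ is \emph{active} if it holds at least $d_G(v)$ chips. A \emph{game} is a sequence of firings in which each vertex is active when it is fired. We call $f$ \emph{non-halting} if some game from $f$ is infinite, and \emph{halting} otherwise. (By~\cite{BLS}, the choice of moves does not affect whether play ends.) Put
\[
\dist{G}(f)\coloneqq\min\{\deg(g)\mid g\text{ is effective and }f+g\text{ is non-halting}\}.
\]

\problem{Dist-Nonhalt}{A divisor $f$ on a graph $G$.}{Determine $\dist{G}(f)$.}

The next fact~\cite[Corollary 5.4]{BN} serves only to restate the result in terms of the rank. Here $\mathbf 1$ has one chip on every vertex.

\begin{prop}[Baker and Norine]\label{prop:bn}
An effective divisor $f$ is halting if and only if $d_G-\mathbf 1-f$ is winnable. Consequently, $\rank_G(d_G-\mathbf 1-f)=\dist{G}(f)-1$ for every effective $f$.
\end{prop}

\paragraph{Minimum Monotone Satisfying Assignment}

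A \emph{circuit} $\Gamma$ is a digraph on $s$ \emph{nodes}, without loops or parallel arcs, with a distinguished \emph{output} node $o$. Each node is either an \emph{input}, which no arc enters, or a \emph{gate} $v$ with a threshold $\theta(v)\in\{0,\dots,s\}$. To evaluate $\Gamma$ on a set $X$ of inputs, make the nodes of $X$ \emph{true}, and then, as long as possible, make true a further gate $v$ that has at least $\theta(v)$ true predecessors. The set $X$ is \emph{accepted} if $o$ becomes true. Conjunctions, disjunctions, and constants are special gates. Directed cycles are allowed, but they occur only in Remark~\ref{rem:shortcut}.

Let $\opt(\Gamma)$ be the least size of an accepted set. We call $\Gamma$ \emph{satisfiable} if an accepted set exists; this can be tested by evaluating $\Gamma$ on the set of all inputs.

\problem{MMSA}{A satisfiable circuit $\Gamma$.}{Determine $\opt(\Gamma)$.}

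\paragraph{Hardness assumptions}

We start from the following NP-complete problem~\cite{Karp}.

\problem{Subset Sum}{Positive integers $a_1,\dots,a_m$ and $T$, written in binary.}{Decide whether $T=\sum_{i\in I}a_i$ for some $I\subseteq\{1,\dots,m\}$.}

The Planted Dense Subgraph Conjecture~\cite{CNW} says that no probabilistic polynomial-time algorithm distinguishes a random graph from one with a planted denser subgraph, for parameters at which a densest subgraph of the planted size would reveal the answer. Finding such a subgraph is an NP optimization problem, so the conjecture implies $NP\not\subseteq BPP$. Our proof needs nothing else about it.

\section{Hardness of approximating the rank}
\label{sec:main}

Section~\ref{sec:chips} simulates a circuit by a chip-firing game. Section~\ref{sec:gap} builds a circuit whose optimum is small or large according to the answer to a {\sc Subset Sum} instance. Section~\ref{sec:bounds} compares the resulting gap with the number of vertices.

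\subsection{Reduction of {\sc MMSA} to {\sc Dist-Nonhalt}}
\label{sec:chips}

Let $\Gamma$ be a satisfiable circuit with $s$ nodes. The graph $H$ has two vertices $v$ and $v'$ for each node $v$, and one more vertex $h$, the \emph{hub}. It has
\begin{itemize}
\item $s$ edges between $u'$ and $v$ for each arc from $u$ to $v$,
\item $s^2$ edges between $v$ and $v'$ for each node $v$,
\item $s^2$ edges between $h$ and each other vertex, and $2s^3$ further edges between $h$ and $o$.
\end{itemize}
Define the \emph{deficit} of a vertex by
\[
\delta(v)\coloneqq\begin{cases}1&\text{if $v$ is an input,}\\ \theta(v)s&\text{if $v$ is a gate,}\end{cases}
\qquad \delta(v')\coloneqq s^2,\qquad \delta(h)\coloneqq 2s^3,
\]
and let $f\coloneqq d_H-\delta$, which is an effective divisor. In a game from $f+g$, a vertex $z$ that has not yet fired is active exactly when $g(z)$ and the chips received by $z$ add up to at least $\delta(z)$. The next two claims show that $\dist{H}(f)=\opt(\Gamma)$.

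\begin{cl}\label{cl:upper}
$\dist{H}(f)\leq\opt(\Gamma)$.
\end{cl}
\begin{proof}
Let $g$ place one chip on each member of an accepted set. Go through the true nodes $v$ in the order in which they become true, firing $v$ and then $v'$. This is a game from $f+g$: an input has its added chip, a gate $v$ has received $s$ chips from each of at least $\theta(v)$ vertices $u'$, and $v'$ has received $s^2$ chips from $v$.

Since $o$ has fired, we may now fire $h$. This gives every other vertex $z$ at least $s^2\geq\delta(z)$ chips, so we may fire all the remaining vertices. Each edge has now carried one chip in each direction. We are back at $f+g$ and can repeat the game forever.
\end{proof}

\begin{cl}\label{cl:lower}
$\dist{H}(f)\geq\opt(\Gamma)$.
\end{cl}
\begin{proof}
Let $g$ be effective with $\deg(g)<\opt(\Gamma)$, so that $g(z)<s$ for all $z$. The set $X$ of inputs $v$ with $g(v)>0$ is too small to be accepted. Let $U$ be the set of nodes that are true on $X$, and let $Z\coloneqq\{v,v'\mid v\in U\}$. Neither $o$ nor $h$ lies in $Z$.

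We show that a game from $f+g$ fires only vertices of $Z$, each at most once; then $f+g$ is halting. Consider the first firing that breaks this rule, say at $z$. If $z\in Z$, then $z$ has already lost $d_H(z)$ chips. It has received at most $d_H(z)-s^2$, as $h$ has not fired. Hence it holds at most $f(z)+g(z)-s^2<d_H(z)$ chips and is not active.

If $z\notin Z$, then $z$ has not fired, and it has received at most one chip along each edge joining it to $Z$. In each of the following cases it is still short of its deficit.
\begin{itemize}
\item An input outside $U$ has no added chip and no neighbor in $Z$.
\item A gate $v\notin U$ has at most $\theta(v)-1$ predecessors in $U$, and $(\theta(v)-1)s+g(v)<\theta(v)s$.
\item For $v\notin U$, the vertex $v'$ has received chips only from the at most $s-1$ successors of $v$, and $(s-1)s+g(v')<s^2$.
\item The hub has received nothing from $o$, and $(2s-1)s^2+g(h)<2s^3$.
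\end{itemize}
So $z$ is not active, a contradiction.
\end{proof}

The graph $H$ has $2s+1$ vertices and $O(s^3)$ edges, and it can be built in polynomial time.

\begin{rem}\label{rem:shortcut}
With the hardness results quoted in~\cite{BHT}, one could stop here. In Minimum Target Set Selection, a simple graph $G=(V,E)$ with thresholds $\tau(v)\in\{0,\dots,|V|\}$ is given. One seeks a smallest set that grows to $V$ by repeatedly adding a vertex $v$ with at least $\tau(v)$ neighbors in the current set. For every $\varepsilon>0$, this problem cannot be approximated within $O(2^{\log^{1-\varepsilon}|V|})$ unless $P=NP$~\cite{FK}. Under the Planted Dense Subgraph Conjecture, it cannot be approximated within $O(|V|^{1/2-\varepsilon})$, even probabilistically~\cite{CNW}.

An instance is just a circuit. For each $v\in V$, take an input $x_v$ and gates $t_v$ and $w_v\coloneqq x_v\vee t_v$, where $t_v$ has threshold $\tau(v)$ and predecessors $w_u$ for $uv\in E$. Let $o\coloneqq\bigwedge_v w_v$. The accepted sets correspond exactly to the target sets, and $H$ has $6|V|+3$ vertices. Both bounds therefore pass to {\sc Dist-Nonhalt}. This proves the theorem of~\cite{BHT}, with $1/2$ in place of $1/4$. The rest of the paper does not use this remark.
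\end{rem}

\subsection{Reduction of {\sc Subset Sum} to {\sc MMSA}}
\label{sec:gap}

Fix an integer $k\geq1$, and let $a_1,\dots,a_m,T$ be an instance of {\sc Subset Sum} written with $b$ bits. Then $m\leq b$, and $T$ and all subset sums lie in $[0,2^b)$. Set
\[
\ell\coloneqq 2b^{k+1},\qquad q\coloneqq 4b\ell^2 .
\]
Let $\Pi$ be the set of the first $q$ primes. For $p\in\Pi$, let $\cR_p$ be the set of residue classes modulo $p$, viewed as subsets of $\ZZ$, and let $\cR\coloneqq\bigcup_{p\in\Pi}\cR_p$. A translate $A-a$ of a class $A\in\cR$ by an integer is again in $\cR$.

The circuit $\Gamma$ runs the usual dynamic program for {\sc Subset Sum} on pairs of residue classes. It has an input $x_C$ for each $C\in\cR$. For $A,B\in\cR$, let $y_0(A,B)$ be the constant that is true if and only if $0\in A\cap B$, and for $i=1,\dots,m$ let
\begin{align*}
z_i(A,B)&\coloneqq y_{i-1}(A,B)\vee y_{i-1}(A-a_i,B-a_i),\\
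y_i(A,B)&\coloneqq\bigwedge_{p\in\Pi}\ \bigvee_{C\in\cR_p}\bigl(x_C\wedge z_i(A,C)\wedge z_i(B,C)\bigr).
\end{align*}
Repeated arguments of a gate are listed once. The output is
\[
o\coloneqq\bigwedge_{p\in\Pi}y_m(T+p\ZZ,\,T+p\ZZ).
\]
The intended meaning of $y_i(A,B)$ is that the $i$th partial sum of a solution lies in $A\cap B$.

\begin{cl}\label{cl:yes}
If $T$ is a subset sum, then $\Gamma$ accepts a set of size at most $bq$.
\end{cl}
\begin{proof}
Take $0=\sigma_0,\sigma_1,\dots,\sigma_m=T$ with $\sigma_i-\sigma_{i-1}\in\{0,a_i\}$. Choose the at most $mq$ inputs $x_C$ for which $C$ contains one of $\sigma_1,\dots,\sigma_m$. We show by induction that $y_i(A,B)$ is true whenever $\sigma_i\in A\cap B$. This holds for $i=0$. If it holds for $i-1$, then $z_i(A,C)$ is true whenever $\sigma_i\in A\cap C$. So for $\sigma_i\in A\cap B$, the class $C=\sigma_i+p\ZZ$ satisfies the disjunction belonging to $p$ in $y_i(A,B)$. The case $i=m$ shows that $o$ is true.
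\end{proof}

\begin{cl}\label{cl:no}
If $\Gamma$ accepts a set $X$ of size at most $b^{k+1}q$, then $T$ is a subset sum.
\end{cl}
\begin{proof}
Call $p\in\Pi$ \emph{light} if $x_C\in X$ for at most $\ell$ classes $C\in\cR_p$. As $|X|\leq\ell q/2$, at least $q/2=2b\ell^2$ primes are light. A set of at most $2\ell$ integers in $[0,2^b)$ has fewer than $2\ell^2$ positive differences, each with fewer than $b$ prime divisors. Hence some light prime \emph{separates} the set, that is, puts its elements into distinct residue classes.

For $i=0,\dots,m$, we find a set $L_i$ of at most $\ell$ subset sums of $a_1,\dots,a_i$ such that, for all $A,B\in\cR$,
\begin{equation}\label{eq:list}
\text{if $y_i(A,B)$ is true, then $A\cap B$ meets $L_i$.}
\end{equation}
Start with $L_0\coloneqq\{0\}$. Given $L_{i-1}$, put $S\coloneqq L_{i-1}\cup(L_{i-1}+a_i)$. Then $|S|\leq2\ell$, and $A\cap C$ meets $S$ whenever $z_i(A,C)$ is true. Take a light prime $p$ separating $S$, and let
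\[
L_i\coloneqq\{\sigma\in S\mid x_{\sigma+p\ZZ}\in X\}.
\]
The choice of $p$ gives $|L_i|\leq\ell$. If $y_i(A,B)$ is true, then there is a class $C\in\cR_p$ with $x_C\in X$ such that both $A\cap C$ and $B\cap C$ meet $S$. But $C$ contains only one element of $S$. That element lies in $A$, in $B$, and in $L_i$, which proves~\eqref{eq:list}.

Finally, take $p\in\Pi$ separating $L_m\cup\{T\}$. Since $o$ is true, \eqref{eq:list} shows that $T+p\ZZ$ meets $L_m$. Hence $T\in L_m$.
\end{proof}

We record the size of $\Gamma$, with constants depending on $k$. We have $q=16b^{2k+3}$, and the $q$th prime is $O(q\log q)$ by Chebyshev's estimate. So the number of inputs is
\[
r\coloneqq|\cR|=O(q^2\log q)=O(b^{4k+7}).
\]
As $m\leq q\leq r$, the circuit has $O(mr^3)=O(r^4)$ nodes. It can be built in time polynomial in $b$.

\subsection{Lower bounds}
\label{sec:bounds}

The gap $b^k$ between Claims~\ref{cl:yes} and~\ref{cl:no} is close to the fourth root of the number of inputs. Composing $\Gamma$ with itself brings it close to the fourth root of the number of all nodes.

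\begin{thm}\label{thm:main}
For every $\varepsilon>0$, it is NP-hard to approximate {\sc Dist-Nonhalt}, or the rank of a divisor, within a factor of $O(n^{1/4-\varepsilon})$. In particular, for both problems and every $\varepsilon>0$:
\begin{enumerate}
\item[(a)] there is no $O(2^{\log^{1-\varepsilon}n})$-approximation unless $P=NP$;
\item[(b)] there is no $O(n^{1/4-\varepsilon})$-approximation, even a probabilistic one, if the Planted Dense Subgraph Conjecture holds.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume $\varepsilon<1/4$. Fix $k$ so large that
\begin{equation}\label{eq:k}
(1/4-\varepsilon)(4k+7)(k+3)<k^2 .
\end{equation}
Given an instance of {\sc Subset Sum}, build the circuit $\Gamma$ of Section~\ref{sec:gap}. If $\Gamma$ is not satisfiable, the answer is no by Claim~\ref{cl:yes}, so suppose that it is.

Let $\Gamma_1\coloneqq\Gamma$, and obtain $\Gamma_{j+1}$ from $\Gamma_j$ by replacing each input with the output of its own copy of $\Gamma$. A set is accepted by $\Gamma_{j+1}$ exactly when the copies that accept their part of it correspond to a set accepted by $\Gamma_j$. The copies have disjoint inputs, so $\opt(\Gamma_{j+1})=\opt(\Gamma_j)\opt(\Gamma)$. Thus $\opt(\Gamma_k)=\opt(\Gamma)^k$. Moreover, $\Gamma_k$ consists of $1+r+\dots+r^{k-1}$ copies of $\Gamma$, so it has $O(r^{k+3})$ nodes.

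Apply Section~\ref{sec:chips} to $\Gamma_k$. In polynomial time we get a graph $H$ on $n=O(b^{(4k+7)(k+3)})$ vertices and an effective divisor $f$ with $\dist{H}(f)=\opt(\Gamma)^k$. Writing $\alpha\coloneqq(bq)^k$, Claims~\ref{cl:yes} and~\ref{cl:no} give
\[
\dist{H}(f)\leq\alpha\ \text{ if $T$ is a subset sum,}\qquad
\dist{H}(f)>b^{k^2}\alpha\ \text{ otherwise.}
\]
By Proposition~\ref{prop:bn}, the rank of $d_H-\mathbf 1-f$ is less than $\alpha$ in the first case and at least $b^{k^2}\alpha$ in the second. By~\eqref{eq:k}, we have $n^{1/4-\varepsilon}=o(b^{k^2})$. Hence an $O(n^{1/4-\varepsilon})$-approximation of either quantity decides {\sc Subset Sum} for all large $b$, which proves NP-hardness.

Part (a) follows because $2^{\log^{1-\varepsilon}n}=O(n^{1/8})$. For part (b), the reduction turns a probabilistic approximation algorithm into a proof of $NP\subseteq BPP$, contradicting the conjecture.
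\end{proof}

\begin{rem}
Parallel edges can be removed as in~\cite{BHT}. By~\cite[Corollary 22]{HKN}, the rank does not change if every edge is subdivided once and the new vertices get no chips. Since $H$ has $O(n^3)$ edges, approximating the rank in simple graphs within $O(n^{1/12-\varepsilon})$ is NP-hard for every $\varepsilon>0$.
\end{rem}

\begin{rem}
The graph $H$ has vertices of large degree, so our proof does not settle the question of~\cite{BHT} about graphs of bounded degree.
\end{rem}

\end{document}
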